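# Minimal dense degrees and initial segments of the coarse degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a set whose degree is minimal in the uniform and nonuniform dense degrees and in the uniform and nonuniform coarse degrees. We show that every finite distributive lattice is an initial segment of both coarse degree structures, so their first-order theories are undecidable. The proofs build on Cholak and Igusa's use of generic descriptions to make a nonuniform reduction uniform over finite changes of the oracle. A short second application gives a minimal pair in the effective dense degrees.

## 1. Introduction

For partial functions, write $f\approx g$ if $\{x:f(x){\downarrow}=g(x){\downarrow}\}$ has asymptotic density 1. If $g$ is total, such an $f$ is a *dense description* of $g$. It is a *coarse description* if it is also total. We identify sets with their characteristic functions. For total $g,h$, the following reducibilities are standard [DI, HJKS, AHJ].

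- $g\le_{nc}h$ if every coarse description of $h$ computes a coarse description of $g$. If one Turing functional always works, we write $g\le_{uc}h$.
- $g\le_{nd}h$ if, for every dense description $f$ of $h$, some dense description of $g$ is enumeration reducible to $f$. If one enumeration operator always works, we write $g\le_{ud}h$.

The least coarse degree consists of the *coarsely computable* functions, those with a computable coarse description. The least dense degree consists of the *densely computable* functions, those with a partial computable dense description.

Cholak and Igusa [CI] study the minimal degree problem for generic reducibility. We solve the minimal degree problem for the four reducibilities above.

### Previous results

The Turing degrees embed into all four structures [DI, HJKS, AHJ]. Minimal pairs exist in the coarse degrees (Hirschfeldt, Jockusch, Kuyper and Schupp [HJKS]), the dense degrees (Astor, Hirschfeldt and Jockusch [AHJ]) and the generic degrees (Hirschfeldt [H]). Royer [R2] constructed a $\Delta^0_2$ minimal pair in the coarse degrees.

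The slides of a talk by Royer [R1] include a section entitled "A Minimal Coarse Degree". I have not been able to verify its exact statement, so I claim no priority for the existence of a minimal coarse degree. I know of no earlier construction of a minimal dense degree or of a finite coarse initial segment with more than two elements, and of no undecidability result for these structures.

### New results

**Theorem 1.** There is a set $A$, not densely computable, such that:

- every $g\le_{nd}A$ is densely computable or satisfies $A\le_{ud}g$;
- every $g\le_{nc}A$ is coarsely computable or satisfies $A\le_{uc}g$.

Thus $A$ has minimal degree under each of $\le_{ud},\le_{nd},\le_{uc},\le_{nc}$.

**Theorem 2.** For every finite distributive lattice $\mathcal L$ there is a set $A$ such that the uniform coarse degrees below $A$ and the nonuniform coarse degrees below $A$ are both isomorphic to $\mathcal L$. The first-order theories of the uniform and of the nonuniform coarse degrees are undecidable.

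**Theorem 3.** There is a minimal pair in the uniform and in the nonuniform effective dense degrees.

Theorem 3 answers a question of [AHJ], repeated in [H]. Its definitions and proof are in Section 7. All three theorems hold for degrees of sets and for degrees of functions. We do not settle whether there are minimal generic or effective dense degrees.

### Method

In [CI, Section 6], which is joint work with Hirschfeldt, a nonuniform reduction is applied to a description built by forcing. The condition that forces one functional to work tolerates small perturbations. This gives a reduction that is uniform over finite losses of information on a thin part of the oracle. Such reductions are analysed in [CI, Section 5] by splicing computations from disjoint intervals. Gerdes [G] also uses generic descriptions, for coarse reducibility.

We force with products of discrete line segments, in which *every* finite change is a succession of small perturbations. The Cholak–Igusa step then gives invariance under all finite changes within a condition. This chaining is the argument of Hjorth's theory of turbulence [Hj].

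An ordinary splitting tree would destroy the segments. Lemma 7 instead builds a splitting condition by concatenating shifted paths. The overall scheme follows Spector's minimal degree construction and Lachlan's initial segment construction [La, Le].

## 2. The forcing

We work on the positive integers. The $n$th *block* is $I_n=[2^n,2^{n+1})$, and $\mu_n(E)=|E\cap I_n|/2^n$. A set $E$ has density 0 exactly when $\mu_n(E)\to0$. The letter $\varepsilon$ denotes a positive rational. Put
$$\operatorname{dis}_n(f,g)=\mu_n\{x:f(x){\downarrow}\ne g(x){\downarrow}\}.$$
Then
$$\operatorname{dis}_n(f,h)\le \operatorname{dis}_n(f,g)+\operatorname{dis}_n(g,h)+1-\mu_n(\operatorname{dom}g).\tag{1}$$

A *word on* $[a,b)$ is a binary function on $I_a\cup\dots\cup I_{b-1}$. A *string* $\sigma$ of length $|\sigma|=b$ is a word on $[0,b)$. We write $\sigma\triangleright X$ for $X$ with its initial part overwritten by $\sigma$. Computations $\Phi^\sigma$ are time-bounded as usual, so $\Phi^\sigma$ is a finite function computable from $\sigma$.

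Fix a nonempty finite poset $\Pi$ of *colours* and a periodic surjection $c:\omega\to\Pi$. Block $I_n$ has colour $c(n)$. Theorem 1 needs only one colour.

For $S\subseteq\Pi$, let $X_S$ be the intersection of $X$ with the blocks whose colours lie in $S$. For two sets, or two words on the same interval, put
$$d_S(u,v)=\sup\{\mu_n(u\triangle v):c(n)\in S\},\qquad d=d_\Pi,$$
where $\sup\emptyset=0$. Write $u\sim_i v$ if $u$ and $v$ differ only on blocks of colours $\ge i$. If $j\le i$, then $u\sim_i v$ implies $u\sim_jv$.

### Conditions

An *$i$-chain of order $k$* is a sequence $y_0,\dots,y_{2^k}$ of $\sim_i$-equivalent words on one interval, with $d(y_s,y_{s+1})\le2^{-k}$. Termwise concatenation of $i$-chains of order $k$ on adjacent intervals gives another such chain.

An $i$-chain is a *segment of colour $i$* if its endpoints are complementary on some block of colour $i$. By the triangle inequality, a segment satisfies
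$$d(y_s,y_t)=d_{\{i\}}(y_s,y_t)=|s-t|2^{-k}.\tag{2}$$

A *condition* $p$ consists of a string, its *stem*, followed by a computable sequence of segments $P_0,P_1,\dots$ on consecutive intervals. We require that $P_k$ has order at least $k$ and that every colour occurs infinitely often. For example, take the empty stem and $P_n=(1^s0^{2^n-s})_{s\le2^n}$ on $I_n$.

Let $[p]$ be the compact class of sets obtained by following the stem with one point from each segment. We say that $q$ *extends* $p$, written $q\le p$, if $[q]\subseteq[p]$.

A *node* of $p$ is the stem followed by one point from each of the first $k$ segments, for some $k$. The lengths of nodes are the *cuts* of $p$. A *piece* is the restriction of a member of $[p]$ to the interval between two cuts. For a node $\sigma$, the condition $p|\sigma$ is obtained by making $\sigma$ the stem. Note that $\sigma\triangleright X\in[p]$ whenever $X\in[p]$.

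By (2), members $X,Y$ of $[p]$ satisfy $X\sim_iY$ exactly when they differ only in segments of colours $\ge i$. We use two constructions repeatedly.

**Interpolation.** Suppose $u\sim_i v$ are pieces or nodes on the same interval, differing only in segments of order at least $k$. Then an $i$-chain of order $k$, consisting of pieces or nodes, joins $u$ to $v$. At each step, in every segment of order $k'$ where the target has not been reached, move $2^{k'-k}$ places towards it, stopping on arrival.

**Fusion.** Let $q$ be a condition. Suppose that, given $k$ and a cut $\ell$ beyond which all segments have order at least $k$, we can compute a $c(k)$-chain of order $k$ of pieces beginning at $\ell$. A chain of empty words is allowed.

We build $q^*\le q$ with the same stem. At step $k$, take the first unused segment of $q$ of colour $c(k)$. Keep $2^k+1$ equally spaced points of it, including its endpoints, and prefix them all with fixed points of the unused segments before it. Then append termwise the chain computed for $k$ and the cut just reached. The result is the $k$th segment $P_k^*$ of $q^*$, of colour $c(k)$ and order $k$. This is possible because all segments unused at step $k$ have order at least $k$.

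**Lemma 4.** If $U_0,U_1,\dots$ are uniformly effectively open and each is dense in $[q]$, then some $q^*\le q$ satisfies $[q^*]\subseteq\bigcap_kU_k$.

*Proof.* Given $k$ and $\ell$, treat the finitely many nodes $u$ of length $\ell$ in turn to find one piece $v$ such that every $uv$ extends a string enumerated into $U_k$. Apply fusion with the constant chain $v$. ∎

### Small sets

A class $N$ is *rare* if every condition has an extension $q$ with $[q]\cap N=\emptyset$. It is *small* if it is a countable union of rare classes. We say that $p$ *forces* $\mathcal A$ if $[p]\setminus\mathcal A$ is small.

**Lemma 5.**

(a) No $[p]$ is small.

(b) If $p$ forces $\bigcup_m\mathcal A_m$, with each $\mathcal A_m$ Borel, then some extension of $p$ forces some $\mathcal A_m$.

(c) If $\mathcal R$ is Borel and every condition forcing $\mathcal R$ has an extension forcing $\mathcal G$, then $\mathcal R\setminus\mathcal G$ is small.

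(d) If $p$ forces $\mathcal A$, then $p$ forces "every finite variant of $X$ in $[p]$ belongs to $\mathcal A$".

*Proof.* For (a), avoid the rare classes one at a time and use compactness.

Suppose the conditions forcing $\mathcal A$ are dense below $p$. Every condition either extends $p$ or has an extension disjoint from the closed class $[p]$. So the part of $[p]$ not covered by conditions forcing $\mathcal A$ is rare. There are only countably many conditions, so $p$ forces $\mathcal A$. Likewise, if the conditions forcing $\mathcal A$ are dense in the whole order, then the complement of $\mathcal A$ is small.

Call $\mathcal A$ *decided* if the conditions forcing $\mathcal A$ or its complement are dense. Clopen classes are decided, as are complements of decided classes. Suppose each $\mathcal A_m$ is decided and no extension of $p$ forces any $\mathcal A_m$. By the preceding paragraph, $p$ forces the complement of each $\mathcal A_m$, and hence of their union. So countable unions of decided classes are decided, and all Borel classes are decided. Together with (a), this argument proves (b). In (c), it shows that the conditions forcing the complement of $\mathcal R\setminus\mathcal G$ are dense.

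For finite $F$, the map $X\mapsto X\triangle F$ induces an automorphism of the order of conditions, so it preserves smallness. This gives (d). ∎

## 3. From nonuniform reductions to invariance

Let $\mathcal Z$ be the group of density-0 sets under $\triangle$. The metric $d$ is complete and translation invariant on $\mathcal Z$, and the finite sets are dense. Let $B_r$ be the open ball of radius $2^{-r}$ about $\emptyset$.

For Turing functionals $\Phi,\Theta$, define
$$\mathcal R(\Phi,\Theta,r)=\{X:\Theta^{X\triangle Z}\approx\Phi^X\text{ for comeager many }Z\in B_r\}.$$
Define $\mathcal R^{\rm tot}(\Phi,\Theta,r)$ in the same way, requiring also that $\Phi^X$ and these $\Theta^{X\triangle Z}$ be total. Both classes are Borel, because the quantifier "for comeager many" over a Polish space preserves Borelness [K, 16.1].

**Lemma 6.**

(a) If $g\le_{nd}A$, there are $\Phi,\Theta,r$ with $\Phi^A\approx g$ and $A\in\mathcal R(\Phi,\Theta,r)$. If $g\le_{nc}A$, the same holds with $\mathcal R^{\rm tot}$.

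(b) Suppose $p$ forces $\mathcal R(\Phi,\Theta,r)$ and all its segments have order greater than $r$. Then $p$ forces that $X$ is *stable*, meaning that $\Phi^{X'}\approx\Phi^X$ for every finite variant $X'\in[p]$ of $X$.

In particular, for stable $X$ the domain of $\Phi^X$ has density 1.

*Proof.* (a) For every $Z\in\mathcal Z$, some partial function computable in $A\triangle Z$ is a dense description of $g$. Taking $Z=\emptyset$ gives $\Phi$. The countably many Borel classes $\{Z:\Theta^{A\triangle Z}\approx g\}$ cover $\mathcal Z$. So one of them is comeager in a ball with a finite centre $F$ and radius $2^{-r}$. Replace $\Theta$ by $D\mapsto\Theta^{D\triangle F}$. The coarse case is the same, with totality added.

(b) By Lemma 5(d), we may assume that all finite variants of $X$ in $[p]$ lie in $\mathcal R(\Phi,\Theta,r)$. Any two of them are connected by finitely many moves, each to an adjacent point of one segment.

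Suppose $X',X''$ differ by one move. Then $F=X'\triangle X''$ lies in $B_r$, so $\{Z\in B_r:Z\triangle F\in B_r\}$ is open and nonempty. For comeager many $Z$ in it,
$$\Phi^{X'}\approx\Theta^{X'\triangle Z}=\Theta^{X''\triangle(Z\triangle F)}\approx\Phi^{X''}.$$
The result follows because $\approx$ is transitive. ∎

For Lemmas 7–11, fix $\Phi,\Theta,r$ and a condition $p$ whose segments have order greater than $r$. Assume one of the following.

- **Case C:** $p$ forces $\mathcal R^{\rm tot}(\Phi,\Theta,r)$.
- **Case D:** $p$ forces $\mathcal R(\Phi,\Theta,r)$, and there is only one colour.

## 4. Splitting

Call $q\le p$ *$(i,\varepsilon)$-persistent* if, for all $q'\le q$ and all $m$, there are $X\sim_iY$ in $[q']$ and $n\ge m$ with $\operatorname{dis}_n(\Phi^X,\Phi^Y)>\varepsilon$.

Call a node $\sigma$ of $q$ *$(i,\varepsilon)$-quiet in $q$* if $\operatorname{dis}_n(\Phi^X,\Phi^Y)\le\varepsilon$ for all $n\ge|\sigma|$ and all $X\sim_iY$ in $[q|\sigma]$. Quietness passes to longer nodes. It is a $\Pi^0_1$ property, since any failure is witnessed by two nodes.

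**Lemma 7.** If $q\le p$ is $(i,\varepsilon)$-persistent, there is $q^*\le q$ such that $X_{\{i\}}\le_{ud}g$ and $X_{\{i\}}\le_{uc}g$ for every $X\in[q^*]$ and every total $g\approx\Phi^X$.

*Proof.* We first separate one prescribed pair of positions in a chain.

*Claim.* Let $\ell$ be a cut of $q$, let $L=2^k$, and let $0\le s<t\le L$. There are

- an $i$-chain $y_0,\dots,y_L$ of pieces of $q$ beginning at $\ell$,
- a number $n\ge k$ and a set $E\subseteq I_n$ with $\mu_n(E)\ge\varepsilon(t-s)/(4L)$, and
- functions $w,w'$ on $E$ that differ everywhere,

such that $w\subseteq\Phi^{uy_s}$ and $w'\subseteq\Phi^{uy_t}$ for every node $u$ of $q$ of length $\ell$.

*Proof of the claim.* For $X\in[q]$, let $\Psi^X=\bigcap_u\Phi^{u\triangleright X}$, intersecting graphs over these nodes $u$. Then $\Psi^X\subseteq\Phi^X$, and $\operatorname{dom}\Psi^X$ has density 1 when $X$ is stable. By Lemma 5(b), there are $q'\le q$ and $m\ge k$ such that $q'$ forces
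$$\forall n\ge m\quad \mu_n(\operatorname{dom}\Psi^X)>1-\frac{\varepsilon}{2(L+1)}.\tag{3}$$
By lengthening the stem, assume that all segments of $q'$ have order at least $k$.

Persistence gives $n\ge m$ and nodes $\tau_0\sim_i\tau_L$ of $q'$ with $\operatorname{dis}_n(\Phi^{\tau_0},\Phi^{\tau_L})>\varepsilon$. Interpolate an $i$-chain $\tau_0,\dots,\tau_L$ of nodes of $q'$. By Lemma 5(a,d), choose $X\in[q']$ all of whose finite variants in $[q']$ satisfy (3). Put $X_a=\tau_a\triangleright X$ for $0\le a\le L$. Set $X_a=X_0$ for $a<0$ and $X_a=X_L$ for $a>L$.

On a set of $\mu_n$-measure greater than $\varepsilon/2$, all the $\Psi^{X_a}$ are defined and $\Psi^{X_0}$ differs from $\Psi^{X_L}$. Let $h=t-s$. The sequence $0,h,2h,\dots$ reaches or passes $L$ in at most $2L/h$ steps. Hence some $a$ satisfies
$$\operatorname{dis}_n(\Psi^{X_a},\Psi^{X_{a+h}})\ge\frac{\varepsilon h}{4L}.$$
Let $E$ be this disagreement set, and let $w,w'$ be the restrictions of the two functions to $E$. For a sufficiently large cut $\ell'$ of $q$, let $y_b$ be the restriction of $X_{a+b-s}$ to the blocks in $[\ell,\ell')$. This proves the claim.

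*Construction of $q^*$.* Witnesses to the claim can be checked effectively, so they can be found by search. Given $k$ and $\ell$, apply the claim to each pair $s<t\le2^k$ in turn, starting each chain where the previous one ends. The concatenation is a $j$-chain of order $k$ for every $j\le i$. Apply fusion, using this chain if $c(k)\le i$ and the empty chain otherwise.

Whenever $c(k)\le i$ and $s\ne t$, we have now computed finite functions $w_{k,s,t}$ and $w_{k,t,s}$ with these properties:

- They differ everywhere on a common domain, which lies in some $I_n$ with $n\ge k$ and has $\mu_n$-measure at least $\varepsilon|s-t|2^{-k}/4$.
- If $X\in[q^*]$ passes through the point $P_k^*(s)$, then $w_{k,s,t}\subseteq\Phi^X$ for all $t\ne s$.

*Decoding.* Given a partial function $f$, say that $s$ *beats* $t$ at $k$ if $f$ agrees with $w_{k,s,t}$ on more than half of the latter's domain. This is positive information about $f$, and two positions cannot beat each other.

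On blocks of colour other than $i$, output 0. Now let $x$ lie in a block of colour $i$. If $x$ lies in the stem or in a segment of colour $\not\le i$, output the value at $x$ common to all members of $[q^*]$. Otherwise $x$ lies in some $P_k^*$ with $c(k)\le i$. Output $b$ if some $s$ with $P_k^*(s)(x)=b$ beats every $t$ with $P_k^*(t)(x)\ne b$. This defines an enumeration operator whose output is single-valued on every partial function $f$.

Suppose $X\in[q^*]$ and $f\approx\Phi^X$. Then
$$\beta_k=\frac8\varepsilon\,\sup_{n\ge k}\bigl(1-\mu_n\{x:f(x){\downarrow}=\Phi^X(x){\downarrow}\}\bigr)\longrightarrow0.$$
If $X$ passes through $P_k^*(s)$, then $s$ beats every $t$ with $|s-t|>\beta_k2^k$. So the output is defined and correct at $x$ unless $P_k^*(t)(x)\ne P_k^*(s)(x)$ for some $t$ with $|s-t|\le\beta_k2^k$.

In each block, these exceptions are covered by at most $2\beta_k2^k$ differences between adjacent points, each of measure at most $2^{-k}$. They therefore have measure at most $2\beta_k$, and the output is a dense description of $X_{\{i\}}$.

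If $f$ is total, we can decide from $f$ whether an output will appear at $x$, and output 0 if none will. This gives the uniform coarse reduction. ∎

**Lemma 8.** If $q\le p$ has no $(i,\varepsilon)$-quiet node, then it has an $(i,\varepsilon/3)$-persistent extension.

*Proof.* We first show that, for every $m$, any nodes $\sigma\sim_i\sigma'$ of $q$ extend to nodes $\tau\sim_i\tau'$ with $\operatorname{dis}_n(\Phi^\tau,\Phi^{\tau'})>\varepsilon/3$ for some $n\ge m$.

In Case D, first choose a stable $X\in[q|\sigma']$, and increase $m$ so that $\mu_n(\operatorname{dom}\Phi^X)>1-\varepsilon/3$ for all $n\ge m$.

In both cases, no extension of $\sigma$ is quiet. So there are nodes $\tau_0\sim_i\tau_1$ extending $\sigma$ and $n\ge m$ with $\operatorname{dis}_n(\Phi^{\tau_0},\Phi^{\tau_1})>\varepsilon$. In Case C, now choose $X\in[q]$ extending $\sigma'\triangleright\tau_0$ with $\Phi^X$ total.

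In both cases $\tau_a\triangleright X\sim_iX$ for $a=0,1$. By (1), $\operatorname{dis}_n(\Phi^{\tau_a\triangleright X},\Phi^X)>\varepsilon/3$ for some $a$. Long enough initial segments of these two sets give $\tau,\tau'$.

Given $k$ and $\ell$, apply this fact in turn to all ordered pairs $u\sim_i u'$ of nodes of length $\ell$. We obtain pieces $v\sim_i v'$ beginning at $\ell$ such that every such pair satisfies
$$\exists n\ge k\quad\operatorname{dis}_n(\Phi^{uv},\Phi^{u'v'})>\varepsilon/3.\tag{4}$$
Such pieces can be found by search. Build $q^*$ by fusion, using a chain interpolating from $v$ to $v'$ when $c(k)=i$, and the empty chain otherwise.

Let $q'\le q^*$. Choose $X,Y\in[q']$ that take the two endpoints of one segment of colour $i$ and agree elsewhere. Then $X\sim_iY$, and they are complementary on a block of colour $i$. This block lies in some $P_k^*$, and we can make $k$ arbitrarily large.

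The colour of $P_k^*$ is at least $i$, because $X\sim_iY$ differ there. It is at most $i$, because $P_k^*$ varies on a block of colour $i$. So $c(k)=i$. By (2), $X$ and $Y$ take the two endpoints of $P_k^*$, and (4) applies to them. ∎

**Lemma 9.** There are $q\le p$ and a downward closed $S\subseteq\Pi$ such that:

(a) $X_S\le_{ud}g$ and $X_S\le_{uc}g$ for all $X\in[q]$ and total $g\approx\Phi^X$;

(b) for all $i\notin S$, all $\varepsilon$ and all $q'\le q$, every node of $q'$ extends to one that is $(i,\varepsilon)$-quiet in $q'$.

*Proof.* Consider the colours in turn. If the current condition has an $(i,\varepsilon)$-persistent extension for some $\varepsilon$, pass to it, apply Lemma 7, and put $i$ into $S$. Let $q$ be the final condition.

Persistence passes to extensions, and $(i,\varepsilon)$-persistence implies $(j,\varepsilon)$-persistence for $j\le i$. So $S$ is downward closed. Combining the reductions for $i\in S$ block by block gives (a). If (b) failed at a node $\sigma$, then Lemma 8 applied to $q'|\sigma$ would contradict $i\notin S$. ∎

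Both conclusions remain true for extensions of $q$.

## 5. Initial segments of the coarse degrees

**Lemma 10.** In Case C, the condition $q$ of Lemma 9 can be chosen so that $\Phi^X$ is total and $\Phi^X\le_{uc}X_S$ for every stable $X\in[q]$.

*Proof.* Each class $\{X:\Phi^X(x){\downarrow}\}$ is dense in $[q]$. By Lemma 4, we may assume that $\Phi^X$ is total for all $X\in[q]$.

*Step 1: continuity.* Fix $\varepsilon$. We find a node $\sigma$ and $\delta>0$ such that
$$X,Y\in[q|\sigma],\quad d(X,Y)\le\delta,\quad n\ge|\sigma|\quad\Longrightarrow\quad\operatorname{dis}_n(\Phi^X,\Phi^Y)\le2\varepsilon.\tag{5}$$

For finite $F\in B_r$ and $k\in\omega$, let $U_{F,k}$ be the class of $X$ such that
$$\operatorname{dis}_n(\Phi^X,\Theta^{X\triangle G})>\varepsilon$$
for some $n\ge k$ and some finite $G$ with $d(F,G)<2^{-k}$. These classes are uniformly effectively open.

Suppose all of them are dense in $[q]$. Lemmas 4 and 5(a) give an $X\in\mathcal R(\Phi,\Theta,r)$ belonging to all of them. For each $m$, the class
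$$\{Z\in B_r:\exists n\ge m\ \operatorname{dis}_n(\Phi^X,\Theta^{X\triangle Z})>\varepsilon\}$$
is then open and dense in $B_r$. This contradicts $X\in\mathcal R(\Phi,\Theta,r)$.

So there are $F,k$ and a node $\sigma$ with $|\sigma|\ge k$ and $[q|\sigma]\cap U_{F,k}=\emptyset$. Put $\delta=2^{-k-1}$, and let $X,Y,n$ satisfy the hypotheses of (5). By giving $X$ and $Y$ a suitable common tail beyond the use of $\Phi$ on $I_n$, we may assume that $X\in\mathcal R^{\rm tot}(\Phi,\Theta,r)$ and that $X\triangle Y$ is finite.

Choose $Z$ with $d(Z,F)<\delta$ and $\Theta^{X\triangle Z}$ total. Truncate $Z$ to a finite $G$ such that $d(G,F)<\delta$ and $\Theta^{X\triangle G}$ is defined on all of $I_n$. Then $X\triangle G=Y\triangle G'$ for a finite $G'$ with $d(G',F)<2^{-k}$. Since $X,Y\notin U_{F,k}$, both $\Phi^X$ and $\Phi^Y$ are within $\varepsilon$ of $\Theta^{X\triangle G}$ on $I_n$. This proves (5).

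*Step 2: certificates.* Extend $\sigma$ so that it is also $(i,\varepsilon)$-quiet for every $i\notin S$. Suppose $X,Y\in[q|\sigma]$ and $d_S(X,Y)\le\delta$.

For each $i\notin S$ in turn, change $X$ to agree with $Y$ on the segments of colour $i$. Each change alters the output by at most $\varepsilon$ on each block $I_n$ with $n\ge|\sigma|$. The resulting set differs from $Y$ only on segments with colours in $S$, so by (2) it is within $d$-distance $\delta$ of $Y$. By (5), the original $X$ satisfies $\operatorname{dis}_n(\Phi^X,\Phi^Y)\le(|\Pi|+2)\varepsilon$.

Consequently, for each $k$ there is a pair $(\sigma,\delta)$, with $\delta$ a positive rational, such that
$$X,Y\in[q|\sigma],\quad d_S(X,Y)\le\delta,\quad n\ge|\sigma|\quad\Longrightarrow\quad\operatorname{dis}_n(\Phi^X,\Phi^Y)\le2^{-k}.\tag{6}$$
This property is $\Pi^0_1$, uniformly in $k$. Let $(\sigma_k,\delta_k)$ be the first such pair. There is a computable array of nodes $\sigma_{k,n}$ with $\lim_n\sigma_{k,n}=\sigma_k$.

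*Step 3: the reduction.* We combine these approximations by a consistency test, in the spirit of a result of J. Miller [HJMS, Theorem 5.8].

Given a total oracle $D$, replace its nonbinary values by 0. Compute $Y\in[q]$ by choosing in each segment the first point that is $d_S$-closest to $D$. For $k\le n$, put
$$h_{k,n}=\Phi^{\sigma_{k,n}\triangleright Y}\restriction I_n.$$
On $I_n$, output $h_{K,n}$ for the largest $K\le n$ such that $\operatorname{dis}_n(h_{k,n},h_{K,n})\le4\cdot2^{-k}$ for all $k\le K$.

Suppose $X\in[q]$ is stable and $D\approx X_S$. On each segment, $d_S(X,Y)\le2d_S(X,D)$, and this bound tends to 0 along the segments. So for fixed $k$, some finite variant $X'\in[q|\sigma_k]$ of $X$ satisfies $d_S(X',\sigma_k\triangleright Y)\le\delta_k$. By (6) and stability,
$$\operatorname{dis}_n(h_{k,n},\Phi^X)\le2\cdot2^{-k}\quad\text{for all large }n.$$
Hence each fixed $k$ passes the consistency test for all large $n$. The chosen $K$ is then at least $k$, and the output is within $6\cdot2^{-k}$ of $\Phi^X$ on $I_n$. So the output is a coarse description of $\Phi^X$. ∎

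**Proof of Theorem 2.** The one-element lattice is trivial. Otherwise, by Birkhoff's theorem, choose $\Pi$ so that $\mathcal L$ is isomorphic to the lattice of downward closed subsets of $\Pi$. Let $S,T$ range over these subsets. Clearly $S\subseteq T$ implies $X_S\le_{uc}X_T$.

Suppose $i\in T\setminus S$. For a functional $\Gamma$ and $m\in\omega$, consider the Borel class of $X$ such that $\Gamma^{X_S}$ agrees with $X_T$ on more than half of $I_n$ for all $n\ge m$. Suppose a condition forces this class. By Lemma 5(a,d), the class contains two sets that differ only by taking opposite endpoints of one segment of colour $i$ beyond block $m$. Their $S$-parts are equal, while their $T$-parts are complementary on some $I_n$ with $n\ge m$. This is impossible. By Lemma 5(c), with $\mathcal G=\emptyset$, the class is small. So every $X$ outside a small class satisfies
$$T\not\subseteq S\quad\Longrightarrow\quad X_S\text{ computes no dense description of }X_T.\tag{7}$$

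By Lemmas 6(b), 9 and 10, every condition forcing $\mathcal R^{\rm tot}(\Phi,\Theta,r)$ has an extension forcing "$\Phi^X\equiv_{uc}X_S$ for some $S$". Apply Lemma 5(c) to each of the countably many triples $(\Phi,\Theta,r)$, and then Lemma 6(a). Every $X$ outside a small class satisfies
$$g\le_{nc}X\quad\Longrightarrow\quad g\equiv_{uc}X_S\text{ for some }S.\tag{8}$$
By Lemma 5(a), some $A$ satisfies (7) and (8). In either coarse degree structure, $S\mapsto\deg(A_S)$ is an isomorphism onto the degrees below $A$.

Undecidability follows as in [La]. We use the theorem of Ershov and Taitslin that the theory of finite distributive lattices is hereditarily undecidable ([ET]; see [Le, Chapter VI and Appendix A]). That is, no computable set of sentences in the language $\{\le\}$ contains all valid sentences and consists of sentences true in all finite distributive lattices. The set of sentences true in every interval $[\mathbf0,\mathbf a]$ has these two properties. It is therefore not computable, and it is reducible to the theory of the degree structure. ∎

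## 6. Minimal dense degrees

For partial outputs the consistency test above is unavailable, since we cannot wait for all the approximations to converge. Instead we search through all computable conditions, and check each one's output against a second computation.

**Lemma 11.** In Case D, let $q,S$ be as in Lemma 9, and suppose $S=\emptyset$. If $X\in[q]$ is stable and $g\approx\Phi^X$ is total, then $g$ is densely computable.

*Proof.* We omit the single colour from the notation. Every stable $Y\in[q]$ satisfies $\Phi^Y\approx g$. To see this, compare $\sigma\triangleright X$ with $\sigma\triangleright Y$ for $\varepsilon$-quiet nodes $\sigma$, with $\varepsilon$ arbitrarily small.

If $\sigma$ is $\varepsilon$-quiet in $q'\le q$, then comparison with a stable member of $[q'|\sigma]$, using (1), gives
$$\limsup_n\ \sup\{\operatorname{dis}_n(\Phi^\tau,g):\tau\text{ a node of }q'|\sigma\}\le\varepsilon.\tag{9}$$

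For $q'\le q$, let $\sigma_0^{q'}$ be its stem, and let $\sigma_{k+1}^{q'}$ be the first node extending $\sigma_k^{q'}$ that is $2^{-k}$-quiet in $q'$. Define $\sigma_{k,n}^{q'}$ by the same recursion, counting a node as quiet unless nodes of length at most $n$ witness otherwise. These approximations are computable uniformly in an index for $q'$. They are increasing in $k$, and $\lim_n\sigma_{k,n}^{q'}=\sigma_k^{q'}$.

The set of indices $e$ of conditions $q_e\le q$ is $\Pi^0_2$. So there is a c.e. relation "$e$ is active at $n$" under which these indices are active at every $n$, while every other number is active at only finitely many $n$.

Enumerate into $C_n$ every function $(\Phi^\tau\cap\Phi^\rho)\restriction I_n$ such that, for some $e$ active at $n$:

- $\tau$ is a node of $q_e$ extending $\sigma^{q_e}_{n,n}$;
- $\rho$ is a node of $q$ extending $\sigma^q_{e,n}$.

If $e$ is not an index of a condition below $q$, we run the same algorithm and accept whatever strings $\tau$ it produces. The sets $C_n$ are uniformly c.e.

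*The errors tend to zero.* Let $\gamma_n=\sup_{f\in C_n}\operatorname{dis}_n(f,g)$, and fix $k$. For all large $n$ and all $e>k$ simultaneously, $\rho$ extends $\sigma^q_{k+1}$. For each of the finitely many $e\le k$, either $e$ is eventually inactive, or $q_e\le q$ is a condition and eventually $\tau$ extends $\sigma^{q_e}_{k+1}$. By (9), $\limsup_n\gamma_n\le2^{-k}$. Hence $\gamma_n\to0$.

*Large domains occur.* Fix $\varepsilon$. By Lemma 5(b), there are $q_e\le q$ and $m$ such that $q_e$ forces "$\Phi^Y$ agrees with $g$ on more than a $1-\varepsilon$ fraction of $I_n$ for all $n\ge m$". So for each $n\ge m$, some admissible $\tau$ for this $e$ achieves that agreement on $I_n$. For all large $n$, so does some admissible $\rho$, taken along a fixed stable member of $[q|\sigma_e^q]$. Thus for all large $n$, some $f\in C_n$ has $\mu_n(\operatorname{dom}f)>1-2\varepsilon$.

*The description.* For $j\ge1$, let $f_{j,n}$ be the first function enumerated into $C_n$ whose domain has $\mu_n$-measure at least $1-2^{-j}$, if there is one. On input $x\in I_n$, search for $f_{1,n},f_{2,n},\dots$ in turn, and output the value of the first that is defined at $x$.

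For fixed $J$ and large $n$, the functions $f_{1,n},\dots,f_{J,n}$ all exist. The algorithm then diverges or errs on at most a $J\gamma_n+2^{-J}$ fraction of $I_n$. So it computes a dense description of $g$. ∎

**Proof of Theorem 1.** Use one colour. By Lemmas 6(b), 9 and 11, every condition forcing $\mathcal R(\Phi,\Theta,r)$ has an extension forcing that every total $g\approx\Phi^X$ is densely computable or satisfies $X\le_{ud}g$.

By Lemmas 5(c) and 6(a), every set outside a small class satisfies the first clause of the theorem. Choose such an $A$ that also satisfies (7) and (8). By (7), $A$ is not densely computable, and (8) gives the second clause. ∎

## 7. A minimal pair in the effective dense degrees

An *effective dense description* of $g$ is a total $f$ with $f(x)\in\{g(x),\square\}$ for all $x$, such that $f^{-1}(\square)$ has density 0. We write $g\le_{ned}h$ if every such description of $h$ computes one of $g$. The uniform version requires a single functional. Both structures have the same least degree, so it suffices to find a minimal pair for $\le_{ned}$.

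The next lemma is Hirschfeldt's construction [H] with lowness requirements added. He points out that his minimal pair argument does not carry over directly, because Turing functionals are not monotone. Generic descriptions will supply the missing monotonicity.

Let $W_e$ be the $e$th c.e. set and $V_e$ the $e$th c.e. family of finite sets. At stage $s$, their enumerations involve only numbers below $s$. A family *avoids* a set if some member of the family is disjoint from that set.

**Lemma 12.** There are sets $A_j=\lim_sA_{j,s}$, for $j=0,1$, with computable approximations, such that:

(a) each $A_j$ has at most one element in each block and meets every infinite c.e. set;

(b) for every $s$ there is $j$ with $A_j\cap[1,s)\subseteq A_{j,s}$;

(c) the relation "$V_e$ avoids $A_j$" is $\Delta^0_2$.

*Proof.* Arrange requirements $M_{e,j}$ and $N_{e,j}$ in a priority list of type $\omega$. All are initially *waiting*. Let $A_{j,s}$ be the set of numbers held by the requirements $M_{e,j}$ at the start of stage $s$.

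At stage $s$, $M_{e,j}$ can act if some $x\in W_{e,s}$ exceeds $2t$ for every stage $t$ at which a stronger requirement has acted. The requirement $N_{e,j}$ can act if $V_{e,s}$ avoids $A_{j,s}$. Among the first $s$ requirements, the strongest waiting one that can act does so and stops waiting. All weaker requirements release their numbers and return to waiting. If the acting requirement is $M_{e,j}$, it then holds such an $x$.

Each requirement acts finitely often. Once a requirement has taken $x$, no weaker one can take $x$ later, so the approximations converge. Of two permanently held numbers, one exceeds twice the other. If $W_e$ is infinite, then $M_{e,j}$ eventually holds an element of it permanently. This proves (a).

For (b), consider the strongest requirement acting at a stage $\ge s$, and choose $j$ so that it puts no numbers into $A_j$. Any number below $s$ that is permanently in $A_j$ is held by a stronger requirement, which took it before stage $s$.

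If $V_{e,s}$ avoids $A_{j,s}$ for infinitely many $s$, then $N_{e,j}$ acts after all stronger requirements have stopped, and its witness stays disjoint from $A_j$. If $V_e$ avoids $A_j$, then $V_{e,s}$ avoids $A_{j,s}$ for all large $s$. This proves (c). ∎

**Proof of Theorem 3.** Each $A_j$ has density 0. A computable effective dense description of $A_j$ would give an infinite computable set disjoint from $A_j$, contrary to (a). So both degrees are nonzero.

Suppose $g\le_{ned}A_0$ and $g\le_{ned}A_1$. Every member of the closed subspace $\mathcal C_j=\{Z\in\mathcal Z:A_j\subseteq Z\}$ computes an effective dense description of $A_j$, and hence one of $g$.

A *box* is a pair $(\tau,k)$, with $\tau$ a string and $k<|\tau|$. It denotes the open class of $Z\in\mathcal Z$ extending $\tau$ with $\mu_n(Z)<2^{-k}$ for all $n\ge|\tau|$. A box $(\tau',k')$ *refines* it if $k'\ge k$, $\tau'$ extends $\tau$, and the new blocks of $\tau'$ obey this bound. The refinements of a box form a base for its topology.

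Call $(\tau,k)$ *valid* for a set if that set is disjoint from $\tau^{-1}(0)$. By (a), a box meets $\mathcal C_j$ exactly when it is valid for $A_j$.

By the Baire category theorem, there are a functional $\Theta_j$ and a box $b_j$, valid for $A_j$, such that $\Theta_j^Z$ is an effective dense description of $g$ for comeager many $Z\in\mathcal C_j\cap b_j$. The refinements $(\tau,k)$ of $b_j$ that are valid for $A_j$ therefore have three properties.

1. Every value $\Theta_j^\tau(x)$ is $g(x)$ or $\square$.
2. For each $n$, each of them has a valid refinement on which $\Theta_j$ converges throughout $I_n$.
3. For each $a\in\omega$, one of them is *$a$-good*: none of its valid refinements outputs $\square$ on more than a $2^{-a}$ fraction of any $I_n$ with $n\ge|\tau|$.

For property 3, apply the Baire category theorem to the closed classes
$$\{Z:\forall n\ge m\ \ \mu_n\{x:\Theta_j^Z(x)=\square\}\le2^{-a}\},\qquad m\in\omega.$$

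By (c), $\emptyset'$ can find an $a$-good valid refinement of each $b_j$. Let $m(a)$ be the larger of their two lengths, and let $m_s(a)$ be a computable approximation to it.

To compute on $I_n$, search for $s\ge n$ and refinements $(\tau_j,k_j)$ of $b_j$, for $j=0,1$, such that:

- $\operatorname{dom}\tau_j\subseteq[1,s)$, and $(\tau_j,k_j)$ is valid for $A_{j,s}$;
- both $\Theta_j^{\tau_j}$ converge throughout $I_n$, and they agree there wherever neither gives $\square$;
- each gives $\square$ on at most a $2^{-a}$ fraction of $I_n$, for every $a\le n$ with $m_s(a)\le n$.

By properties 1–3, the search ends. Output the common value where neither computation gives $\square$, and output $\square$ elsewhere.

By (b), for some $j$ the box $(\tau_j,k_j)$ is valid for $A_j$ itself. So by property 1, every numerical output is correct. For fixed $a$ and large $n$, we have $m_s(a)=m(a)\le n$ for all $s\ge n$, so at most a $2^{1-a}$ fraction of $I_n$ receives $\square$. Thus $g$ has a computable effective dense description. ∎

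## References

[AHJ] E. Astor, D. Hirschfeldt, C. Jockusch, *Dense computability, upper cones, and minimal pairs*, Computability 8 (2019), 155–177.

[CI] P. Cholak, G. Igusa, *Density-1-bounding and quasiminimality in the generic degrees*, J. Symbolic Logic 82 (2017); arXiv:1512.09057.

[DI] D. Dzhafarov, G. Igusa, *Notions of robust information coding*, Computability 6 (2017), 105–124.

[ET] Yu. Ershov, M. Taitslin, *Undecidability of certain theories*, Algebra i Logika 2 (1963).

[G] P. Gerdes, *Comparing notions of dense computability on $\omega^\omega$ and $2^\omega$*, arXiv:2508.06925.

[H] D. Hirschfeldt, *A minimal pair in the generic degrees*, J. Symbolic Logic 85 (2020); arXiv:1910.05825.

[HJKS] D. Hirschfeldt, C. Jockusch, R. Kuyper, P. Schupp, *Coarse reducibility and algorithmic randomness*, J. Symbolic Logic 81 (2016), 1028–1046.

[HJMS] D. Hirschfeldt, C. Jockusch, T. McNicholl, P. Schupp, *Asymptotic density and the coarse computability bound*, Computability 5 (2016).

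[Hj] G. Hjorth, *Classification and Orbit Equivalence Relations*, American Mathematical Society, 2000.

[K] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[La] A. Lachlan, *Distributive initial segments of the degrees of unsolvability*, Z. Math. Logik Grundlagen Math. 14 (1968), 457–472.

[Le] M. Lerman, *Degrees of Unsolvability*, Springer, 1983.

[R1] T. Royer, *Asymptotic notions of computability*, seminar slides, University of Wisconsin–Madison, November 7, 2023.

[R2] T. Royer, *Asymptotic Notions of Computability*, Ph.D. dissertation, University of Chicago, 2025.
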